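\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FP}{\mathrm{FP}_\infty}

\begin{document}

\begin{center}
{\LARGE THE DIMENSION OF A BRAIDED GAUGE GROUP}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Let $R$ be a finitely generated connected graded braided
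group, with arbitrary braiding and over any field, and let $v(n)=\dim R_{\le n}$.
We prove that if $v(2n)/v(n)$ is bounded then $R$ is finitely presented, indeed
of type $\FP$, and $v(n)\sim cn^e$ with $e$ an integer. In particular, no such
braided group grows like $n^\alpha$ with $\alpha$ not an integer. Conversely,
type $\FP$ and finite Gelfand--Kirillov dimension imply the same asymptotics.
Hence the Gelfand--Kirillov dimension of every Noetherian Nichols algebra is an
integer or infinite. There are applications to homogeneous coalgebra bundles,
pointed Hopf algebras and Koszul quantum planes.

\bigskip
\noindent Keywords: braided group -- Nichols algebra -- coalgebra bundle --
polynomial growth -- Gelfand--Kirillov dimension -- finite presentation
\end{quote}

\section{Introduction}

In \cite{BM} Brzezi\'nski and Majid extended gauge theory far enough to admit
any braided group as a gauge group. Their examples are built on the braided
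line and the quantum plane, which resemble Lie groups in two basic ways: they
are given by finitely many relations, and they have a whole number of
dimensions. Every rigid solution of the Yang--Baxter equation produces a graded
braided group of the same kind, now usually called a Nichols algebra. Its
relations are defined only implicitly, and could a priori occur in infinitely
many degrees. In the present paper we show that both properties follow from a
doubling condition on the growth alone, whatever the braiding.

Another motivation is the question whether the Gelfand--Kirillov dimension of a
Hopf algebra is always an integer or infinite \cite{Zhu},
\cite[Question~0.1]{BZ}. For group algebras it is, by Gromov's theorem on
polynomial growth \cite{Gro1} and the formula of Bass and Guivarc'h
\cite{Bas,Gui}. For pointed Hopf algebras, Zhuang \cite{Zhu} reduced the
question, under a finite generation hypothesis, to graded braided groups. What
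is known about the growth of these depends on special features of the braiding.
For diagonal and triangular braidings there are PBW bases \cite{Kha,Ufe}, and
the Nichols algebras of diagonal type and finite Gelfand--Kirillov dimension are
classified in characteristic zero \cite{AG}. For generic Hecke symmetries there
is total positivity \cite{Dav,Hai}. For general braidings, Andruskiewitsch,
Heckenberger and Vendramin conjecture that a finitely generated post-Nichols
algebra of finite Gelfand--Kirillov dimension is Noetherian \cite{AHV}, and
homological results are available in the Noetherian PI case \cite{CDX}.

Our main result is Theorem~\ref{main}. For a finitely generated graded braided
group with growth function $v$, it says that three conditions are equivalent:
$v(2n)/v(n)$ is bounded; the growth is polynomially bounded and the algebra is
of type $\FP$; and $v(n)\sim cn^e$ for an integer $e$. The first condition holds
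whenever $v(n)$ lies between two positive multiples of a real power $n^\alpha$.
It is a priori stronger than a polynomial upper bound, and we do not know
whether such a bound alone suffices. By the theorem, it does for any algebra
satisfying the conjecture of \cite{AHV}.

Finally, although no Lie group is available here, several steps are modelled on
geometry. Our truncated resolutions play the part of Rips complexes, and our use
of tensor powers is a linear form of Gromov's smoothing \cite{Gro2}. That
doubling should bound the dimension of a representation is an idea familiar
from \cite{Kle}. Proposition~\ref{gap} imitates Hopf's theorem on the homology
of an $H$-space, and scales are handled by an ultrafilter as in \cite{DW}.
\vspace{12pt}

{\sc Preliminaries.} We work over an arbitrary field $k$. $L$ denotes a Hopf
algebra with bijective antipode. A {\em graded braided group} is a graded Hopf
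algebra $R=\bigoplus_{n\ge0}R_n$ in the category of left Yetter--Drinfeld
modules over $L$, with $R_0=k$ and all $R_n$ finite-dimensional. This includes
the Nichols algebra of every finite-dimensional rigid braided vector space
\cite{Tak}. We put $R^+=R_{>0}$ and $v(n)=\dim R_{\le n}$.

The bosonisation $A=R\rtimes L$ is a graded Hopf algebra with bijective antipode
$S$, and its coproduct $\Delta x=x_{(1)}\tens x_{(2)}$ maps $R$ into $A\tens R$
\cite{Maj}. Hence $W\tens Y$ is an $R$-module whenever $W$ is an $A$-module and
$Y$ is an $R$-module. Also $R$ itself is an $A$-module, with submodules and
quotients
$$J_n=R_{>n},\qquad V_n=R/J_n,\qquad \dim V_n=v(n).$$

Modules are left modules, graded, bounded below and finite-dimensional in each
degree. The Hilbert series of $M$ is $h_M$, and $\soc M=\{x\in M: R^+x=0\}$.
The word {\em degree} by itself refers to this grading, never to the homological
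one. Complexes are in homological degrees $\ge0$, and chain maps preserve
degree. If $M$ lives in an interval of degrees of length $w$ then
\begin{equation}\label{socle}
\dim M\le v(w)\dim\soc M,
\end{equation}
since the dual right module has $\dim\soc M$ homogeneous generators.

We write $P(M)$ for the minimal free resolution of $M$, so that
$P(M)_i=R\tens\Tor^R_i(k,M)$, and $P=P(k)$. A connected graded algebra $B$ is
{\em of type $\FP$} if all $\Tor^B_i(k,k)$ are finite-dimensional. For $i=1,2$
this says that $B$ is finitely presented. Left or right Noetherian algebras are
of type $\FP$.

Fix a non-principal ultrafilter on $\mathbb N$. A {\em scale} is a sequence of
positive integers. Constructions involving scales are made term by term, and
assertions about them are meant to hold on a set of indices in the ultrafilter.
Constants do not depend on the index, and a choice among finitely many
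alternatives may be taken to be constant. We write $r\lesssim s$ if $r\le cs$
for some constant $c$, and $r\ll s$ if $r/s\to0$ along the ultrafilter. We write
$r\asymp s$ if $r\lesssim s\lesssim r$. Exactly one of $r\ll s$ and
$s\lesssim r$ holds.

\section{Truncated Resolutions of a Braided Group}

In this section we attach to $R$ a family of complexes which remember its
relations and syzygies up to a given degree, and we estimate their homology.
Our growth condition is the following.

\begin{df}
A graded braided group is {\em doubling} if there is a constant $\kappa$ such
that $v(2n)\le\kappa v(n)$ for all $n\ge1$.
\end{df}

In this case we fix an integer $D\ge1$ with $2^D\ge\kappa$, so that
\begin{equation}\label{doubling}
v(t)\le\kappa\,(t/r)^D\,v(r),\qquad 1\le r\le t.
\end{equation}
The coproduct enters through the next lemma, a module form of the bijectivity of
the canonical map of a principal bundle.

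\begin{lemma}\label{free}
Let $W$ be an $A$-module and $Y$ an $R$-module.

1. $W\tens R$ is a free $R$-module on $W\tens1$.

2. If $W$ is free over $R$ on a graded $L$-submodule $U$, then $W\tens Y$ is
free on $U\tens Y$.

3. If $W$ is finite-dimensional and $A$ acts on $W^*$ through $S^{-1}$, then
$W^*\tens(\ )$ is right adjoint to $W\tens(\ )$ on $R$-modules. For a finitely
generated free $R$-module $Z$ we have
$\Hom_R(W\tens Z,R)\cong\Hom_R(Z,R)\tens W^*$, naturally in $W$ and $Z$.
\end{lemma}
\pf 1. The map $x\tens w\mapsto x_{(1)}w\tens x_{(2)}$ has inverse
$w\tens x\mapsto x_{(2)}\tens S^{-1}(x_{(1)})w$.

2. For $x\in R_n$ we have $x(u\tens y)\equiv xu\tens y$ modulo
$R_{<n}U\tens Y$. So the action map $R\tens U\tens Y\to W\tens Y$ is
unitriangular, and hence bijective.

3. The usual adjunction of vector spaces respects $R$-linearity, because
$w\tens xz=x_{(2)}\bigl(S^{-1}(x_{(1)})w\tens z\bigr)$. Now apply Part~1 to
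$W^*$. \epf

\begin{df}
A complex of free $R$-modules is {\em $r$-generated} if its generators have
degrees in $[0,r]$. For a complex $Q$ of free modules in non-negative degrees,
$Q^r$ denotes the subcomplex generated by the elements of degree $\le r$. We
write $X_r$ for this subcomplex of the normalised bar resolution of $k$, so that
$(X_r)_i=R\tens\bigl((R^+)^{\tens i}\bigr)_{\le r}$.
\end{df}

The inclusion $Q^r\subset Q$ is an equality in degrees $\le r$. We use repeatedly
the following {\em lifting property}: if $Z$ is $r$-generated and $f:Y\to Y'$ is
a quasi-isomorphism in degrees $\le r$, then composition with $f$ is a bijection
on homotopy classes of chain maps out of $Z$. Indeed, degree-preserving maps
from $Z$ to $Y$ are the same as those to $Y/Y_{>r}$, and $f$ induces a
quasi-isomorphism of these quotients.

The complex $X_r$ is a finite complex of $A$-modules, with $L$ acting
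diagonally, and its terms satisfy the hypothesis of Lemma~\ref{free}.2. By the
lifting property it is homotopy equivalent to $P^r$ over $R$, compatibly with
the inclusions as $r$ increases. We use $X_r$ to form tensor products and $P^r$
to count. For $r\le s$, let
$$\rho_p(r,s;t)=\hbox{the rank of }H_p(X_r)_{\le t}\to H_p(X_s)_{\le t}.$$

\begin{lemma}\label{count}
1. If $u$ is a free generator of $P_{q+1}$ of degree $a$, then $du$ defines a
non-zero class in $H_q(P^{a-1})$.

2. If $M$ is an $A$-module in degrees $[0,w]$ and $r+w\le s$, then
$$\rho_p(r,s;t)\,\dim M\le v(t+w)\,\dim\Tor^R_p(k,M)_{\le r+w}.$$
\end{lemma}
\pf 1. By minimality $du$ lies in $P^{a-1}$. If $du=du'$ with $u'\in P^{a-1}$ of
degree $a$, then $u'\in R^+P$. The cycle $u-u'$ is a boundary in $P$, so it too
lies in $R^+P$. This is impossible since $u$ is a generator.

2. The complex $M\tens X_r$ is $(r+w)$-generated by Lemma~\ref{free}.1, and
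$M\tens X_s\to M$ is a quasi-isomorphism in degrees $\le s$. By the lifting
property, the inclusion $M\tens X_r\to M\tens X_s$ factors up to homotopy through
$P(M)^{r+w}$. Its rank on $H_p$ in degrees $\le t+w$ is therefore at most the
right hand side. It is at least the left hand side, since
$H_p(M\tens X_r)=M\tens H_p(X_r)$. \epf

We apply this to tensor powers of $V_n$, whose resolutions are small compared
with their dimension.

\begin{lemma}\label{power}
Let $j\ge1$.

1. $\Tor^R_{j-1}(k,V_n^{\tens j})$ is a graded subquotient of a sum of $j$ copies
of $J_n^{\tens(j-1)}$.

2. Let $B\subset R$ be a graded subalgebra such that $R$ is a free left
$B$-module, and let $Y$ be an $R$-module. There is a degree-preserving injection
$$\Tor_j^B(k,V_n^{\tens j}\tens Y)\hookrightarrow k\tens_B(J_n^{\tens j}\tens Y).$$
\end{lemma}
\pf Let $K_n$ be the complex $J_n\to R$ in homological degrees $1,0$. Then
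$K_n^{\tens j}\tens Y$ is a resolution of $V_n^{\tens j}\tens Y$ with top term
$J_n^{\tens j}\tens Y$. Every other term is a sum of tensor products with a
factor $R$. These are free over $R$ by Lemma~\ref{free}, and hence over $B$.
Part~2 follows by dimension shifting. For $Y=k$, the term in homological degree
$j-1$ is free over $R$ on $j$ copies of $J_n^{\tens(j-1)}$, which gives Part~1.
\epf

\begin{prop}\label{estimate}
Let $R$ be doubling.

1. For every $p$ there is a constant $c_p$ such that
$\rho_p(r,(p+2)r;t)\le c_p(t/r)^D$ whenever $1\le r\le t$.

2. If $p>D$ is a constant and $r\ll s$, $t\lesssim s$ are scales, then
$\rho_p(r,s;t)=0$.
\end{prop}
\pf 1. Take $M=V_r^{\tens(p+1)}$ and $w=(p+1)r$. Lemmas~\ref{count}.2
and~\ref{power}.1 give
$$\rho_p(r,(p+2)r;t)\,v(r)^{p+1}\le(p+1)\,v(t+w)\,v((p+2)r)^p,$$
and we apply (\ref{doubling}).

2. The interval $[s/4p,s/2p]$ contains $\asymp s/r$ disjoint intervals of length
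$2r$. So it contains an $n$ with $v(n+2r)-v(n)\lesssim(r/s)v(s)$. Take
$M=V_n^{\tens p}\tens V_r$ and $w=pn+r$, so that $r+w\le s$. By
Lemma~\ref{power}.2, $\Tor_p^R(k,M)$ embeds in
$k\tens_R(J_n^{\tens p}\tens V_r)$, which is a quotient of
$k\tens_R(J_n^{\tens p}\tens R)\cong J_n^{\tens p}$. In total degree $\le pn+2r$,
each factor of $J_n^{\tens p}$ has degree in $(n,n+2r]$. Hence
$$\rho_p(r,s;t)\,v(n)^p\,v(r)\le v(t+s)\,\bigl(v(n+2r)-v(n)\bigr)^p.$$
Since $v(n)\asymp v(s)$ and $v(t+s)\lesssim(s/r)^Dv(r)$, we obtain
$\rho_p(r,s;t)\lesssim(s/r)^{D-p}\ll1$. \epf

\section{Finite Presentation in the Doubling Case}

Throughout this section $R$ is doubling and is generated as an algebra in
degrees $\le g$, where $g$ is a constant. Let $\Sigma_m$ be the set of degrees
in which $\Tor_i^R(k,k)\ne0$ for some $1\le i\le m$. Our aim is to prove that
$\Sigma_m$ is finite. We show first that it has long gaps. The reason is that
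classes appearing in many well-separated degrees can be multiplied together,
and their product would contradict Proposition~\ref{estimate}.2.

\begin{prop}\label{gap}
Let $m\ge1$ be a constant and $a\gg1$ a scale. There are a constant $0<\delta<1$
and a scale $r_0\ll a$ such that $\Sigma_m\cap(r_0,\delta a]=\emptyset$.
\end{prop}
\pf This is clear for $m=1$, since $\Sigma_1$ is finite. Suppose that it holds
for $m=q$, with $r_0$ and $\delta$, and fails for $m=q+1$. For every constant
$0<\delta'\le\delta$, the largest element of $\Sigma_{q+1}\cup\{r_0\}$ not
exceeding $\delta'a$ is then $\asymp a$, and so is not in $\Sigma_q$. Put
$j=D+1$. Choosing from the top down, we find scales
$a_1<\dots<a_j\le\delta a$ with
$$a_l\asymp a,\qquad a_{l+1}\ge8a_l,\qquad \Tor^R_{q+1}(k,k)_{a_l}\ne0.$$

Let $Y_l$ be the quotient of $X_{a_l-1}$ by its part of degree $>a_l$. It is a
complex of $A$-modules in degrees $[0,a_l]$, and its augmentation
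$\eps:Y_l\to k$ is a quasi-isomorphism in degrees $<a_l$. Let
$\iota_l:X_{r_0}\to Y_l$ be the natural $A$-linear map. Every generator of $P_q$
of degree $\le a_l$ has degree $\le r_0$, so the cycle in Lemma~\ref{count}.1
lies in $P^{r_0}$. It gives a class $z_l\in H_q(X_{r_0})$ of degree $a_l$ with
$\iota_l(z_l)\ne0$.

Put $Z_l=Y_l\tens\dots\tens Y_1$. Its augmentation is a quasi-isomorphism in
degrees $<a_1$. So for $s<a_1$ there is a {\em canonical} $R$-linear map
$X_s\to Z_l$ compatible with the augmentations, unique up to homotopy. Finally,
let $r=\lceil a(r_0/a)^{1/(D+1)}\rceil$, so that
\begin{equation}\label{choice}
r_0\le r\ll a,\qquad (a/r)^D\,r_0\ll a.
\end{equation}

{\em We claim that for $1\le l\le j$ there are a scale $r_l\asymp r$ and a class
$y_l\in H_{lq}(X_{r_l})$ of degree $a_1+\dots+a_l$ whose image in $H_{lq}(Z_l)$
is non-zero.} The canonical map factors through $X_{a_1-1}$. So the case $l=j$
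gives $\rho_{jq}(r_j,a_1-1;2a)\ne0$, which contradicts
Proposition~\ref{estimate}.2 and completes the proof.

For $l=1$ take $r_1=r$ and the image of $z_1$. Suppose that $y_l$ is given, with
$l<j$. Put $p=(l+1)q$ and $s_i=(p+2)^ir_l$ for $0\le i\le p+1$. By
Proposition~\ref{estimate}.1 the maps
\begin{equation}\label{ghost}
H_u(X_{s_i})\to H_u(X_{s_{i+1}}),\qquad 0\le u,i\le p,
\end{equation}
have total rank $\lesssim(a/r)^D$ in degrees $\le a$. By (\ref{choice}) there is
therefore an integer $w\in[2a_l,4a_l]$ such that they all vanish in degrees
$(w,w+r_0]$. Note that
$$a_1+\dots+a_l\le w,\qquad w+r_0<a_{l+1}.$$
We have compatible exact sequences of complexes
$$0\to U_i\to X_{s_i}/(X_{s_i})_{>w+r_0}\to W_i\to0,\qquad
W_i=X_{s_i}/(X_{s_i})_{>w},$$
where $U_i$ lives in degrees $(w,w+r_0]$. Let $T$ be the subcomplex of
$X_{r_0}\tens W_0$ in homological degrees $\le p$. It is $(w+r_0)$-generated by
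Lemma~\ref{free}.2. Let $\phi_i$ be the map $\eps\tens\id:T\to W_0$ followed by
$W_0\to W_i$.

The obstruction to lifting $\phi_i$ to the middle term of the sequence is a
homotopy class $T\to U_i[1]$, and it is the image of the obstruction for $i=0$.
By the choice of $w$, each map $U_i[1]\to U_{i+1}[1]$ is zero on homology in
homological degrees $\le p$. Now a map out of a free complex, followed by a map
which is zero on homology in the lowest homological degree of that complex, is
homotopic to a map vanishing on the lowest term. Applying this $p+1$ times (the
ghost lemma \cite{Kel}) shows that the obstruction for $i=p+1$ is zero. Since
$T$ is $(w+r_0)$-generated, $\phi_{p+1}$ lifts up to homotopy to a chain map
$$\mu:T\to X_{s_{p+1}}.$$
This is our multiplication. We put $r_{l+1}=s_{p+1}$ and
$y_{l+1}=\mu(z_{l+1}\tens\bar y_l)$, where $\bar y_l$ is the image of $y_l$ in
$W_0$ and both classes are represented by cycles.

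It remains to detect $y_{l+1}$. Let $f:X_{s_{p+1}}\to Z_{l+1}=Y_{l+1}\tens Z_l$
be canonical and let $\pi=\eps\tens\id:Z_{l+1}\to Z_l$. Then $\pi f$ is canonical.
It factors through $W_{p+1}$, because $Z_l$ vanishes in degrees $>w$. Let
$\bar f:W_0\to Z_l$ be the induced map, so that $\bar f(\bar y_l)\ne0$ in
homology. The two $R$-linear maps
$$f\mu,\ \ \iota_{l+1}\tens\bar f\ :\ T\to Z_{l+1}$$
both become homotopic to $\eps\tens\bar f$ after composition with $\pi$. But
$\pi$ is a quasi-isomorphism in degrees $<a_{l+1}$, so the two maps are homotopic
by the lifting property. Hence
$f(y_{l+1})=\iota_{l+1}(z_{l+1})\tens\bar f(\bar y_l)$ in homology, and this is
non-zero by the K\"unneth formula. \epf

Next we attach to each long gap a non-negative integer, which must drop on
passing to the following gap. It comes from the cohomology
$$E^i(Z)=H^i\bigl(\Hom_R(Z,R)\bigr),$$
graded by the amount by which a map raises degree. Clearly $E^i(X_b)$ vanishes in
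degrees $<-b$. We also note that $H_0(X_b)=k$ for $b\ge g$.

\begin{lemma}\label{nonzero}
There is a constant $c$ such that, for every $b\ge g$, some $E^i(X_b)$ with
$i\le D$ is non-zero in a degree $\le cb$.
\end{lemma}
\pf Let $j=D+1$ and let $\lambda$ be a large integer. Among the multiples of $2b$
in $(2\lambda b,4\lambda b]$ there is an $n$ with
$v(n)-v(n-2b)\le\kappa v(n)/\lambda$. Put $M=V_b^*\tens V_n^{\tens j}$. By
Lemma~\ref{free}.3, $\soc M=\Hom_R(V_b,V_n^{\tens j})$, which embeds in
$V_n^{\tens j}$ by evaluation at $1$. If $\soc M$ lay in degrees $>jn-2b$, then
(\ref{socle}) would give
$$v(b)\,v(n)^j\le v(jn+b)\bigl(v(n)-v(n-2b)\bigr)^j,$$
and so $1\le\kappa^{j+1}(4\lambda j+1)^D\lambda^{-j}$. We fix $\lambda$,
independent of $b$, for which this is false. Then
$\soc M=H^0\Hom_R(X_b,M)$ has a non-zero element of degree $\le jn-2b$.

The complex $V_b^*\tens K_n^{\tens j}$ resolves $M$. Let $G$ be its subcomplex in
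homological degrees $<j$, which consists of free modules generated in degrees
$\ge-b$. The quotient by $G$ is $V_b^*\tens J_n^{\tens j}$, and the complex of
maps from $X_b$ to this lives in degrees $>jn-2b$. So our element comes from
$H^0\Hom_R(X_b,G)$. Filtering $G$ by its terms, we find $i<j$ such that
$$H^i\Hom_R(X_b,G_i)\cong E^i(X_b)\tens(k\tens_RG_i)$$
is non-zero in a degree $\le jn-2b$. Thus $c=4\lambda j$ will do. \epf

\begin{lemma}\label{descent}
Let $m>2D$ be a constant. Let $b<a\le b'<a'$ be scales such that $b,a$ are
consecutive elements of $\Sigma_m$, as are $b',a'$, and
$$1\ll b\ll a\asymp b'\ll a'.$$
If $E^i(X_b)$ is non-zero in a degree $\lesssim b$ for some $i\le D$, then
$E^{i'}(X_{b'})$ is non-zero in a degree $\lesssim b'$ for some $i'<i$.
\end{lemma}
\pf Put $w=2mb'$ and $t=w+b'$. The complexes $P^s$ with $b\le s<a$ agree in
homological degrees $\le m$, so
\begin{equation}\label{constant}
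H_p(X_b)\to H_p(X_s)\ \hbox{ is an isomorphism for }p<m,\ b\le s<a.
\end{equation}
Proposition~\ref{estimate}.1 with $r=\lfloor(a-1)/(m+1)\rfloor\asymp t$ now shows
that $\dim H_p(X_b)_{\le t}$ is bounded by a constant for $p<m$.

We show by induction on $p<m$ that $H_p(X_b)$ vanishes in degrees $(2pb',t]$.
This is clear for $p=0$. For $p\ge1$ we use the spectral sequence
$$\Tor^R_u(k,H_{u'}(X_b))\Rightarrow H_{u+u'}(k\tens_RX_b),$$
whose abutment lives in degrees $\le b$. A generator of $H_p(X_b)$ of degree
$x\in(b,t]$ must be killed by a differential. So $\Tor_u^R(k,H_{u'}(X_b))_x\ne0$
for some $2\le u\le m$ and $u'<p$. This space is a subquotient of the degree $x$
part of $\Tor_u^R(k,k)\tens H_{u'}(X_b)$. Since $\Sigma_m$ misses $(b',t]$, it
follows that $x\le(2p-1)b'$. Thus the quotient of $H_p(X_b)$ by its part of
degree $>t$ is generated in degrees $\le(2p-1)b'$, and it has bounded dimension.
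Because $R$ is generated in degrees $\le g$, its top degree exceeds $(2p-1)b'$
by at most $g$ times this dimension. As $b'\gg1$, the induction is complete.

Let $F=X_b/(X_b)_{>w}$, a finite-dimensional complex of $A$-modules, and let
$Q=F\tens P$, which is a free resolution of $F$. The projection $X_b\to F$ is
surjective on homology. We have just seen that it is injective on $H_p$ for
$p<m$ in degrees $\le t$. It lifts to a map $X_b\to Q^t$, whose cone is
$t$-generated and has $H_p=0$ for $p\le m$ in degrees $\le t$. A minimal model of
this cone has no terms in homological degrees $\le m$, since a generator of its
lowest term gives a non-zero homology class. Hence $E^u(X_b)\cong E^u(Q^t)$ for
$u<m$. On the other hand, $Q^t$ and $F\tens P^{b'}$ agree in homological degrees
$\le m$, because $w+b'=t<a'$. Lemma~\ref{free}.3 and the K\"unneth formula give
graded isomorphisms
\begin{equation}\label{product}
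E^u(X_b)\cong\bigoplus_pE^{u-p}(X_{b'})\tens H_p(F)^*,\qquad u<m.
\end{equation}
In this range, then, $X_b$ behaves like a trivial bundle over $X_{b'}$ with
fibre $F$.

The fibre is not a point. Since $a\in\Sigma_m$, Lemma~\ref{count}.1 and
(\ref{constant}) give a class of degree $a$ in $H_q(X_b)$, for some $q<m$, which
is non-zero in $H_q(X_{a-1})$. Proposition~\ref{estimate}.2 shows that $q\le D$.
As $a\le w$, we have $H_q(F)_a\ne0$.

Now suppose that $E^i(X_b)_x\ne0$ with $x\lesssim b$. By (\ref{product}) there
are $p\ge0$ and $y\in[0,w]$ with $H_p(F)_y\ne0$ and
$E^{i-p}(X_{b'})_{x+y}\ne0$. If $p\ge1$ we are done. If $p=0$ then $y=0$, so
$E^i(X_{b'})_x\ne0$. Applying (\ref{product}) with $u=i+q\le2D$ gives
$E^{i+q}(X_b)_{x-a}\ne0$. This is impossible, since $x-a<-b$. \epf

\begin{thm}\label{FP}
A finitely generated doubling graded braided group is of type $\FP$. In
particular, it is finitely presented.
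\end{thm}
\pf Suppose that $\Sigma_m$ is infinite, where we may take $m>2D$. Choose a scale
$b_0\gg1$ in $\Sigma_m$. Given $b_l\gg1$ in $\Sigma_m$, apply
Proposition~\ref{gap} to it. Let $a_{l+1}$ be the least element of $\Sigma_m$
exceeding $\delta b_l$, and let $b_{l+1}$ be its predecessor in $\Sigma_m$. Then
$a_{l+1}\le b_l$ and $b_{l+1}\ll a_{l+1}\asymp b_l$. Also $b_{l+1}\gg1$, because
$\Sigma_m$ is infinite and $a_{l+1}\gg1$.

Lemma~\ref{descent} applies to $(b_{l+1},a_{l+1},b_l,a_l)$ for every $l\ge1$.
Lemma~\ref{nonzero} supplies its hypothesis at $b_{D+2}$, with some $i\le D$.
After $D+1$ applications we have $E^{i'}(X_{b_1})\ne0$ with $i'<0$, which is
absurd. So every $\Sigma_m$ is finite. Each $\Tor_i^R(k,k)$ is
finite-dimensional in each degree, and the result follows. \epf

\section{Dimension of Braided Groups and Homogeneous Spaces}

Type $\FP$ does not by itself provide a finite resolution from which to read off
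the Hilbert series. The resolution of $V_n^{\tens j}$, however, is finite up to
an error which is small to order $j$, and this is enough near $t=1$. The
argument applies equally to subalgebras, so it also covers the base of a
homogeneous bundle.

\begin{prop}\label{integer}
Let $R$ be a graded braided group with $v(n)=O(n^D)$ for some integer $D$. Let
$B\subset R$ be a graded subalgebra of type $\FP$ such that $R$ is a free left
$B$-module. Then there are an integer $e\ge0$ and a real number $\alpha>0$ such
that
$$h_B(t)\sim\frac{\alpha}{(1-t)^e}\quad(t\to1^-),\qquad
\dim B_{\le n}\sim\frac{\alpha}{e!}\,n^e\quad(n\to\infty).$$
\end{prop}
\pf Fix an odd integer $\ell>2D$ and put $j=2\ell$. Let $\gamma\ge1$ bound the
degrees of $\Tor^B_i(k,k)$ for $i\le j$. Implied constants below may depend on
these choices. Put $M=V_n^{\tens j}$. For $i\le j$, the space $\Tor_i^B(k,M)$ is
a subquotient of $\Tor_i^B(k,k)\tens M$. So it lives in degrees $\le jn+\gamma$
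and has dimension $O(v(n)^j)$. Lemma~\ref{power}.2 then gives
\begin{equation}\label{small}
\dim\Tor_j^B(k,M)\le\beta_n^j\,v(n)^j,\qquad
\beta_n=\frac{v(n+\gamma)}{v(n)}-1.
\end{equation}

Let the polynomial $p_n(t)$ be the alternating sum of the Hilbert series of
$\Tor^B_i(k,M)$ for $i<j$. The minimal resolution of $M$ over $B$ gives
$h_M=p_nh_B+(-1)^jh_Z$, where $Z$ is the $j$th syzygy. Since $Z$ is a quotient of
$B\tens\Tor_j^B(k,M)$, we obtain
\begin{equation}\label{euler}
\left|\frac{h_M(t)}{h_B(t)}-p_n(t)\right|\le\beta_n^j\,v(n)^j,\qquad0<t<1.
\end{equation}

Write $t=\exp(-x)$, and put $\psi(x)=1/h_B(t)$ and $\psi_n(x)=p_n(t)/h_M(t)$. For
complex $x$ with $|x|\le1/2n$ we have $|t^i-1|\le2/3$ for $0\le i\le n$. Hence
$|h_M(t)|=|h_{V_n}(t)|^j\ge(v(n)/3)^j$ there. So $\psi_n$ is holomorphic on this
disc and bounded independently of $n$, and (\ref{euler}) gives
$|\psi(x)-\psi_n(x)|\le(3\beta_n)^j$ for $0<x\le1/2n$.

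For large $y$, the product of the numbers $1+\beta_n$ over a progression of step
$\gamma$ in $[y,2y]$ is at most $v(2y+\gamma)=O(y^D)$. So there is an
$n\in[y,2y]$ with $\beta_n=O(y^{-1}\log y)=O(y^{-1/2})$. Given a small $\eta>0$,
take $y=\eta^{-1/2}$ and this $n$, and let
$\theta_\eta(x)=\sum_{i<\ell}\alpha_i(\eta)x^i$ be the Taylor polynomial of
$\psi_n$. Cauchy's estimates give
$$|\psi(x)-\theta_\eta(x)|=O\bigl(\beta_n^j+(n\eta)^\ell\bigr)=O(\eta^{\ell/2}),
\qquad0<x\le\eta.$$
Thus $\theta_\eta-\theta_{\eta/2}=O(\eta^{\ell/2})$ on $(0,\eta/2]$. All norms on
polynomials of degree $<\ell$ are equivalent, so after rescaling we find
$\alpha_i(\eta)-\alpha_i(\eta/2)=O(\eta^{\ell/2-i})$. Let $\eta$ run through
powers of $1/2$ and sum the geometric series. For $i<\ell/2$ there is a limit
$\alpha_i$ with $\alpha_i(\eta)=\alpha_i+O(\eta^{\ell/2-i})$. For $i>\ell/2$ we
have $\alpha_i(\eta)=O(\eta^{\ell/2-i})$. Choosing $\eta$ with
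$\eta/2<x\le\eta$, we conclude that
$$\psi(x)=\sum_{i<\ell/2}\alpha_ix^i+O(x^{\ell/2}),\qquad x\to0^+.$$

The growth bound gives $1/\psi(x)=O(x^{-D})$, and $D<\ell/2$. So some $\alpha_i$
is non-zero. The first such, $\alpha_e$, is positive, which proves the first
assertion with $\alpha=1/\alpha_e$. For power series with non-negative
coefficients the two assertions are equivalent, by Karamata's Tauberian theorem
\cite[XIII.5, Theorem~5]{Fel}. \epf

We recall that $\GK R=\limsup\log v(n)/\log n$ when $R$ is finitely generated
\cite[Proposition~6.6]{KL}.

\begin{thm}\label{main}
For a finitely generated graded braided group $R$ the following are equivalent:

1. $R$ is doubling.

2. $\GK R$ is finite and $R$ is of type $\FP$.

3. $\dim R_{\le n}\sim cn^e$ for some real $c>0$ and some integer $e\ge0$.

\noindent In this case $R$ is finitely presented and $\GK R=e$.
\end{thm}
\pf Condition 1 implies 2 by (\ref{doubling}) and Theorem~\ref{FP}. Condition 2
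implies 3 by Proposition~\ref{integer} with $B=R$. Clearly 3 implies 1. \epf

We now specialise to the situations mentioned in the Introduction.

\begin{ex}
If $R$ is the Nichols algebra of a finite-dimensional rigid braided vector space
and $c_1n^\alpha\le v(n)\le c_2n^\alpha$ for all $n\ge1$, with $c_1>0$, then
$\alpha$ is an integer and $R$ has finitely many defining relations. If $R$ is
any left or right Noetherian graded braided group, then $\GK R$ is an integer or
infinite.
\end{ex}
\pf In the first case Condition 1 holds. In the second, $R$ is of type $\FP$, so
it is finitely generated and Condition 2 holds whenever $\GK R$ is finite. \epf

\begin{ex}
Let $R$ satisfy the conditions of Theorem~\ref{main}, and let $B$ be a graded
right coideal subalgebra of $R$ in the Yetter--Drinfeld category, of type $\FP$.
Let $C=R/B^+R$ be the structure coalgebra of the homogeneous bundle over $B$.
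Then each of $R$, $B$ and $C$ grows asymptotically as a positive multiple of an
integer power of $n$, and the exponents obey $e_R=e_B+e_C$.
\end{ex}
\proof A connected Hopf algebra in this category is free on both sides over its
right coideal subalgebras \cite[Proposition~3.6]{AAGMV}. So
Proposition~\ref{integer} applies to $B$ and to $R$, and $h_C=h_R/h_B$.
Karamata's theorem gives the assertion for $C$. \epf

\begin{ex}
Let $H$ be a pointed Hopf algebra with group of group-likes $G$, and let
$\gr H=R\rtimes kG$ be the graded Hopf algebra of its coradical filtration. If
$R$ is finitely generated and doubling, or if $\gr H$ is Noetherian, then
$\GK H$ is an integer or infinite.
\end{ex}
\pf In the second case $R$ is Noetherian, since $\gr H$ is free over it on both
sides. So in both cases $R$ is finitely generated and $\GK R$ is an integer or
infinite. For finitely generated $R$ we have $\GK H=\GK R+\GK kG$
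\cite[Theorem~5.4]{Zhu}, and $\GK kG$ is an integer or infinite by
\cite{Gro1,Bas,Gui}. \epf

The same estimates give, for Koszul braided planes, the equality of the two
dimensions which Artin and Schelter asked about for regular algebras \cite{AS}.
No Hecke condition or Noetherian hypothesis is needed.

\begin{ex}
If a graded braided group $R$ is Koszul, of finite global dimension $d$ and of
finite Gelfand--Kirillov dimension, then $h_R(t)=(1-t)^{-d}$. In particular
$\GK R=d=\dim R_1$.
\end{ex}
\pf We may assume $d\ge1$. Condition 2 holds, so $v(n)\sim cn^e$. Put
$M=V_n^{\tens d}$. Computing with the minimal resolution of the right module
$k$, we see that $\Tor_d^R(k,M)$ contains $\Tor_d^R(k,k)\tens\soc M$. It also
lives in degrees $\le dn+d$. By (\ref{socle}) and Lemma~\ref{power}.2,
$$v(n)^d/v(dn)\le\dim\Tor_d^R(k,M)\le\bigl(v(n+d)-v(n)\bigr)^d.$$
There are arbitrarily large $n$ with $v(n+d)-v(n)=O(v(n)/n)$, so $e\ge d$. But
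$1/h_R$ is a polynomial of degree $d$ with constant term $1$, and it vanishes to
order $e$ at $t=1$. \epf

We conclude with an example showing that finite generation cannot be omitted
from Theorem~\ref{main}. Nor can the coproduct, since finitely generated
monomial algebras can grow like a fractional power of $n$ \cite{KL}.

\begin{ex}\rm
Let $R$ be the exterior algebra on primitive odd generators $x_i$ of degree
$3^i$, $i\ge0$, regarded as a graded braided group in super vector spaces. Then
$v(3^i-1)=2^i$. So $R$ is doubling, and $v(n)$ lies between two positive
multiples of $n^{\log2/\log3}$. Here new generators appear at every scale.
Theorem~\ref{FP} says that, for a finitely generated doubling braided group,
neither relations nor higher syzygies can do the same.
\end{ex}

\end{document}
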